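\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title[Consecutive quadratic fields]
{Consecutive imaginary quadratic fields with class numbers divisible by $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iizuka conjectured that, for every prime $\ell$, there are infinitely many runs $\Q(\sqrt{D}),\Q(\sqrt{D+1}),\dots,\Q(\sqrt{D+n})$ of any given length, with $D\in\Z$, in which all class numbers are divisible by $\ell$. For $\ell\ge5$ this has been known only for pairs.

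We treat imaginary fields and $\ell=5$. We prove the conjecture unconditionally for runs of up to five fields, and we show that Schinzel's Hypothesis H implies it for runs of every length. The proofs apply Kummer theory to explicit units in cyclic quartic fields.
\end{abstract}

\maketitle

\section{Introduction}

For a nonsquare integer $D$, write $h(D)$ for the class number of $\Q(\sqrt D)$. This paper concerns the following conjecture.

\begin{conjecture}[Iizuka \cite{I1,I2}]\label{conj}
Let $\ell$ be a prime and let $n\ge1$. There are infinitely many tuples of imaginary (respectively, real) quadratic fields
\[
\big(\Q(\sqrt D),\ \Q(\sqrt{D+1}),\ \dots,\ \Q(\sqrt{D+n})\big),\qquad D\in\Z,
\]
all of whose class numbers are divisible by $\ell$.
\end{conjecture}

The case $\ell=2$ follows from genus theory. The case $n=1$ is also known. For imaginary fields it is due to Iizuka \cite{I1} when $\ell=3$, and to Xie and Chao \cite{XC} and Krishnamoorthy and Pasupulati \cite{KP} for all odd $\ell$. For real fields it was recently completed by Iizuka \cite{I2}.

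Larger tuples have been constructed in which the shifts are squares: Chattopadhyay and Muthukrishnan \cite{CM} treat certain shifts $0,1,k^2$ for $\ell=3$, Hoque \cite{H} treats $0,1,4,4p^2$, and Ouyang and Song \cite{OS} treat $0,1,4,\dots,n^2$. Squares appear because the usual source of ideal classes of order $\ell$ is a radicand of the form $a^2-b^\ell$, in which one may fix $b$ and vary $a$. This cannot produce three consecutive radicands, even with rational $a$, since by Fermat no three rational squares form a progression with difference $1$. To our knowledge, no case of Conjecture \ref{conj} with $\ell\ge5$ and $n\ge2$ has been proved.

\medskip
Our first result settles the imaginary case for $\ell=5$ and $n\le4$. Let $F_m$ be the $m$th Fibonacci number, with $F_1=F_2=1$.

\begin{theorem}\label{thm:five}
For all but finitely many positive integers $m\equiv23751\pmod{182700}$, the integer $D=-25(F_m+1)$ satisfies
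\[
h(D)\equiv h(D+1)\equiv h(D+2)\equiv h(D+3)\equiv h(D+4)\equiv0\pmod5 .
\]
Consequently Conjecture \ref{conj} holds for imaginary fields when $\ell=5$ and $n\le4$.
\end{theorem}

For longer runs, we show that a {\itshape single} tuple of primes of a certain shape yields an infinite family.

\begin{theorem}\label{thm:long}
Let $n\ge2$ and $W=((4n+5)!)^2$. Suppose that there is a positive integer $x\equiv1\pmod W$ for which the $n+1$ integers
\begin{equation}\label{eq:qi}
q_i=4x^4-5(1+iW)^2,\qquad 0\le i\le n,
\end{equation}
are positive and prime. Then Conjecture \ref{conj} holds for imaginary fields, for $\ell=5$ and this $n$.
\end{theorem}

Recall Schinzel's Hypothesis H \cite{SS}: if finitely many irreducible polynomials in $\Z[t]$ have positive leading coefficients, and no prime divides all values of their product, then they are simultaneously prime at infinitely many positive integers.

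\begin{corollary}\label{cor:H}
Hypothesis H implies Conjecture \ref{conj} for imaginary fields, for $\ell=5$ and all $n$.
\end{corollary}

We stress that for $n\ge5$ our result is conditional. We have not been able to remove the hypothesis on primes.

Both theorems are deduced from the following unconditional criterion. Here $\ph=(1+\sqrt5)/2$, and $v_5$ is the $5$-adic valuation.

\begin{theorem}\label{thm:crit}
Fix integers $x\ge1$ and $k$, and put
\[
\Lambda=2x^2+k\sqrt5,\qquad d_m=k-x^2F_m .
\]
Then $5\mid h(d_m)$ for all but finitely many of the odd positive integers $m$ such that $d_m<0$ and
\begin{enumerate}[\rm(i)]
\item $\Lambda$ divides $4x^2(\ph^m+1)^2$ in $\Z[\ph,1/5]$;
\item $|v_5(d_m/x^2)|\ge2$.
\end{enumerate}
\end{theorem}

The closest earlier result is the theorem of Kishi \cite{K} that $5\mid h(-F_m)$ whenever $m\equiv25\pmod{50}$. Up to finitely many exceptions, this is the case $x=1$, $k=0$ of Theorem \ref{thm:crit}. The idea of obtaining such divisibility from Fibonacci numbers and units of cyclic quartic fields is Kishi's, and it was developed further by Aoki and Kishi \cite{AK}. Our contribution is a unit which accommodates a shift $k$, under conditions which can be met for several values of $k$ with the same $m$.

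\medskip
{\itshape Further directions.}
Primality in Theorem \ref{thm:long} is more than we need. It serves to ensure that a suitable odd power of $\ph$ is congruent to $-1$ modulo each of $n+1$ elements $\Lambda$. Another way of controlling the prime factors of these elements could make Corollary \ref{cor:H} unconditional.

We prove nothing about real fields or about $\ell\ge7$. Our construction rests on writing a rational integer as a constant plus a fixed multiple of a square in $\Q(\zeta_\ell+\zeta_\ell^{-1})$. For $\ell=5$ this amounts to a Pell equation. For $\ell\ge7$ it imposes several quadratic equations at once, and a different idea seems to be required.

\medskip
{\itshape Methods of proof and outline.}
Rather than constructing ideal classes of $K=\Q(\sqrt{d_m})$, we construct an unramified cyclic quintic extension of $K$. As in the reflection theorems of Scholz \cite{Sch} and Leopoldt \cite{Le}, its Kummer generator lies in another field, the {\itshape mirror field} of $K$, which here is totally real and cyclic of degree $4$.

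Section \ref{sec:prelim} recalls the Kummer theory that we need. In Section \ref{sec:units} we write down an element of the mirror field. We show that (i) makes its fifth root unramified away from $5$, and that (ii) does the same at $5$. We then use Faltings's theorem to show that the element is a fifth power for only finitely many $m$. Section \ref{sec:proofs} contains the proofs of the main results, and Section \ref{sec:ex} gives some small examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{The mirror field}
Let $\zeta=e^{2\pi i/5}$ and $\rho=\zeta-\zeta^{-1}$, so that
\[
\zeta+\zeta^{-1}=\ph^{-1},\qquad \rho^2=-\sqrt5\,\ph .
\]
Let $d$ be a negative integer, $K=\Q(\sqrt d)$ and $L=K(\zeta)$. The only quadratic subfield of $\Q(\zeta)$ is real, so $[L:K]=4$. The group $\Gal(L/\Q)$ is generated by the automorphisms
\[
\tau:\ \zeta\mapsto\zeta^2,\ \ \sqrt d\mapsto\sqrt d,
\qquad\qquad
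\iota:\ \zeta\mapsto\zeta,\ \ \sqrt d\mapsto-\sqrt d .
\]
We have
\begin{equation}\label{eq:tau}
\tau(\ph)=-\ph^{-1},\qquad \tau(\rho)=\rho\,(\zeta+\zeta^{-1})=\rho\,\ph^{-1}.
\end{equation}
Following Cohen, Rubinstein-Salzedo and Thorne \cite[\S2.3]{CRT}, we call the fixed field $K'=\Q(\rho\sqrt d)$ of $\iota\tau^2$ the mirror field of $K$.

\subsection{Kummer theory}
The next two lemmas are classical (see \cite[Chapter 5 and \S10.2]{Co}). We include their short proofs.

\begin{lemma}\label{lem:descent}
Let $\beta\in L^\times\setminus L^{\times5}$ satisfy $\tau(\beta)/\beta^2\in L^{\times5}$. If $L(\beta^{1/5})/L$ is unramified, then $5\mid h(d)$.
\end{lemma}

\begin{proof}
Write $\theta^5=\beta$, $M=L(\theta)$ and $\tau(\beta)=\beta^2\gamma^5$. The group $\Gal(M/L)$ is generated by $\sigma:\theta\mapsto\zeta\theta$, and $\tau$ extends to an automorphism $\tilde\tau$ of $M$ with $\tilde\tau(\theta)=\theta^2\gamma$. Both $\sigma\tilde\tau$ and $\tilde\tau\sigma$ restrict to $\tau$ on $L$ and send $\theta$ to $\zeta^2\theta^2\gamma$. Hence $M/K$ is abelian of degree $20$, and it has a subextension $N/K$ of degree $5$. Since $M/L$ is unramified, every ramification index in $M/K$ divides $4$. Therefore $N/K$ is unramified, and $N$ lies in the Hilbert class field of $K$.
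\end{proof}

Put $\varpi=1-\zeta$. As $\sqrt5\in\Q(\zeta)$, the field $L$ is obtained from $\Q(\zeta)$ by adjoining the square root of an integer prime to $5$. Thus $L/\Q(\zeta)$ is unramified above $5$, and every prime $\mfP\mid5$ of $L$ satisfies
\begin{equation}\label{eq:val}
v_{\mfP}(\varpi)=v_{\mfP}(\rho)=1,\qquad v_{\mfP}(5)=4 .
\end{equation}

\begin{lemma}\label{lem:hecke}
Let $\beta\in L^\times$ and let $\mfP$ be a prime of $L$. Then $\mfP$ is unramified in $L(\beta^{1/5})$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $\mfP\nmid5$ and $v_{\mfP}(\beta)=0$;
\item $\mfP\mid5$ and $\beta\equiv\pm1\pmod{\mfP^5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $X^5-\beta$ is separable modulo $\mfP$. In case (b) we may assume that $\beta\equiv1$, because $-1$ is a fifth power. The extension is then generated by a root of $\varpi^{-5}\big((1+\varpi X)^5-\beta\big)$. This polynomial is monic and $\mfP$-integral, and its reduction has the form $X^5+c_1X+c_0$ with $c_1\ne0$, which is separable.
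\end{proof}

\section{Units in the mirror field}\label{sec:units}

Throughout this section $x$, $k$ and $\Lambda$ are as in Theorem \ref{thm:crit}, and $\overline\Lambda=2x^2-k\sqrt5$. Neither $\Lambda$ nor $\overline\Lambda$ is zero. Let $m$ be odd and positive with $d=d_m<0$, and keep the notation of Section \ref{sec:prelim}. Set
\[
z=\ph^m,\qquad \eps=(-1)^{(m-1)/2},\qquad s=\ph^{(m-1)/2}\rho\sqrt d\in K' .
\]
Since $m$ is odd, $\sqrt5\,F_m=z+z^{-1}$. Therefore
\begin{equation}\label{eq:s2}
s^2=-\sqrt5\,zd=x^2(z^2+1)-k\sqrt5\,z,
\end{equation}
and so
\begin{equation}\label{eq:norms}
s^2-x^2(z+1)^2=-\Lambda z,\qquad s^2-x^2(z-1)^2=\overline\Lambda z .
\end{equation}
We may thus define nonzero elements of $K'$ by
\begin{equation}\label{eq:alpha}
\alpha=\frac{s+x(z+1)}{s-x(z+1)},\qquad
\alpha'=\frac{s+\eps x(z-1)}{s-\eps x(z-1)},\qquad
\beta=\alpha\,(\alpha')^{-2}.
\end{equation}

\begin{lemma}\label{lem:galois}
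We have $\tau(\alpha)=\alpha'$, $\tau(\beta)=\beta^2(\alpha')^5$ and $\iota(\beta)=\beta^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, $\tau(z)=-1/z$ and $\tau(s)=\eps s/z$, which gives $\tau(\alpha)=\alpha'$. Each of $\tau^2$ and $\iota$ fixes $z$ and negates $s$, and hence inverts $\alpha$ and $\alpha'$. In particular $\iota(\beta)=\beta^{-1}$ and $\tau(\alpha')=\alpha^{-1}$. Thus $\tau(\beta)=\alpha'\alpha^2=\beta^2(\alpha')^5$.
\end{proof}

We now examine ramification, first away from $5$ and then at $5$.

\begin{proposition}\label{prop:tame}
If condition {\rm(i)} of Theorem \ref{thm:crit} holds, then $L(\beta^{1/5})/L$ is unramified at all primes not dividing $5$.
\end{proposition}

\begin{proof}
By \eqref{eq:norms},
\[
\alpha+\alpha^{-1}=2-\frac{4x^2(z+1)^2}{\Lambda z}.
\]
This lies in $\Z[\ph,1/5]$ by (i), since $z$ is a unit. Hence $\alpha$ and $\alpha^{-1}$ are integral over $\Z[1/5]$. The same is then true of their conjugates, so $\beta$ is a unit at every prime not dividing $5$. Now apply Lemma \ref{lem:hecke}(a).
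\end{proof}

\begin{proposition}\label{prop:wild}
If condition {\rm(ii)} of Theorem \ref{thm:crit} holds, then $L(\beta^{1/5})/L$ is unramified at all primes dividing $5$.
\end{proposition}

\begin{proof}
Let $\mfP\mid5$, and put $j=v_5(d/x^2)$ and $\mu=|2j+1|$. We have $\ph\equiv3\pmod{\sqrt5}$, so $z\equiv\pm3\pmod{\sqrt5}$, and both $z+1$ and $z-1$ are units at $\mfP$. By \eqref{eq:val}, the elements
\[
y=\frac{x(z+1)}{s},\qquad y'=\frac{\eps x(z-1)}{s}
\]
both have valuation $-(2j+1)$. Now
\[
\alpha=\frac{1+y}{1-y}=-\frac{1+y^{-1}}{1-y^{-1}},
\]
and the same formulas express $\alpha'$ in terms of $y'$. Thus $\alpha\equiv\alpha'\equiv\delta\pmod{\mfP^\mu}$, where $\delta=1$ if $j<0$ and $\delta=-1$ if $j>0$. It follows that $\beta\equiv\delta\pmod{\mfP^\mu}$. If $j\ge2$ or $j\le-3$, then $\mu\ge5$ and Lemma \ref{lem:hecke}(b) applies.

There remains the case $j=-2$, where $\mu=3$ and $\delta=1$. Here $v_5(d)$ is even, so $5$ is unramified in $K$. Hence $L/K$ is totally ramified at $\mfP$, and $\tau$ belongs to the inertia group of $\mfP$. Moreover $\tau(\varpi)\equiv2\varpi\pmod{\mfP^2}$. Suppose that $e=v_{\mfP}(\beta-1)$ is $3$ or $4$. Then
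\[
\tau(\beta)-1\equiv2^e(\beta-1)\pmod{\mfP^{e+1}}.
\]
On the other hand $(\alpha')^5\equiv1\pmod{\mfP^5}$, so Lemma \ref{lem:galois} gives
\[
\tau(\beta)-1\equiv\beta^2-1\equiv2(\beta-1)\pmod{\mfP^{e+1}}.
\]
This is impossible, since neither $2^3$ nor $2^4$ is congruent to $2$ modulo $5$. Therefore $\beta\equiv1\pmod{\mfP^5}$, and Lemma \ref{lem:hecke}(b) applies again.
\end{proof}

It remains to show that the extension is nontrivial. Conditions (i) and (ii) play no part in this.

\begin{proposition}\label{prop:nontrivial}
For fixed $x$ and $k$, there are only finitely many odd positive $m$ with $d_m<0$ for which $\beta\in L^{\times5}$.
\end{proposition}

\begin{proof}
We may fix $\eps$. We will attach to each such $m$ a point over $\Q(\zeta)$ on a fixed curve of genus at least $2$.

Let $Z$ be an indeterminate, and put $f(Z)=x^2(Z^2+1)-k\sqrt5\,Z$. The discriminant of $f$ is $-\Lambda\overline\Lambda\ne0$, so $f$ has two distinct roots, both nonzero. On the conic $S^2=f(Z)$, consider the functions
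\[
A_\pm=\frac{S+x(Z\pm1)}{S-x(Z\pm1)},\qquad B=A_+A_-^{-2\eps}.
\]
By \eqref{eq:s2} and \eqref{eq:alpha}, the point $(z,s)$ lies on the conic and $B(z,s)=\beta$. As in \eqref{eq:norms}, we have
\begin{equation}\label{eq:Apm}
\begin{aligned}
A_+&=\frac{(S+x(Z+1))^2}{-\Lambda Z}=\frac{-\Lambda Z}{(S-x(Z+1))^2},\\
A_-&=\frac{(S+x(Z-1))^2}{\overline\Lambda Z}=\frac{\overline\Lambda Z}{(S-x(Z-1))^2}.
\end{aligned}
\end{equation}
Thus $B$ is a unit of the ring $\Q(\zeta)[Z,Z^{-1},S]$, and the involution $S\mapsto-S$ inverts it. Consequently there are Laurent polynomials $R$ and $U$ over $\Q(\zeta)$ with $B+B^{-1}=R(Z)$ and $B-B^{-1}=S\,U(Z)$. They satisfy
\begin{equation}\label{eq:R}
R^2-4=f\,U^2 .
\end{equation}

The conic is unramified over $Z=0$ and $Z=\infty$. At the point over $\infty$ where $S/Z=x$, both $A_+$ and $A_-$ have simple poles by \eqref{eq:Apm}, so $B$ has order $-1+2\eps$. At the point $(Z,S)=(0,x)$, the function $A_+$ has a simple pole and $A_-$ has a simple zero, so $B$ has order $-1-2\eps$. Hence $R$ has a pole of order $1$ at one of the points $0,\infty$, and a pole of order $3$ at the other. In particular $U\neq0$.

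Let $P(T)=T^5-5T^3+5T$, so that $P(t+t^{-1})=t^5+t^{-5}$, and let $C$ be the curve
\[
P(T)=R(Z)
\]
over $\Q(\zeta)$. The orders of the two poles of $R$ are prime to $5$. Therefore $C$ is geometrically irreducible, and its smooth projective model is a cover of degree $5$ of the $Z$-line, totally ramified over $0$ and $\infty$. By \eqref{eq:R}, at each root of $f$ one of $R-2$ and $R+2$ vanishes to odd order. Since
\[
P(T)\mp2=(T\mp2)(T^2\pm T-1)^2,
\]
there are two points of ramification index $2$ over each root of $f$. By the Riemann--Hurwitz formula, the genus $g$ satisfies
\[
2g-2\ge-10+4+4+2+2=2 .
\]
A curve of genus at least $2$ has only finitely many points over a given number field \cite{Fa}, so $C(\Q(\zeta))$ is finite.

Now suppose that $\beta=\gamma^5$ with $\gamma\in L$. By Lemma \ref{lem:galois}, $\gamma\,\iota(\gamma)$ is a fifth root of unity. Replacing $\gamma$ by $\zeta\gamma$ multiplies it by $\zeta^2$, so we may assume that $\iota(\gamma)=\gamma^{-1}$. Then $T=\gamma+\gamma^{-1}$ lies in $\Q(\zeta)$, and $P(T)=\beta+\beta^{-1}=R(z)$. This gives a point of $C(\Q(\zeta))$ with $Z$-coordinate $\ph^m$, which is possible for only finitely many $m$.
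\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By Propositions \ref{prop:tame} and \ref{prop:wild}, $L(\beta^{1/5})/L$ is unramified at all finite primes, and $L$ has no real places. By Proposition \ref{prop:nontrivial}, $\beta\notin L^{\times5}$ for all but finitely many $m$. The theorem now follows from Lemmas \ref{lem:galois} and \ref{lem:descent}.
\end{proof}

Before applying the criterion, we observe that for $n\ge2$, infinitely many negative values of $D$ give infinitely many distinct tuples of fields in Conjecture \ref{conj}. Indeed, the first three fields determine a squarefree integer $c$ with $D(D+1)(D+2)=cY^2$ for some $Y\in\Z$. For each $c$ this equation has finitely many integer solutions, by Siegel's theorem \cite[Chapter IX]{Si}.

\begin{proof}[Proof of Theorem \ref{thm:five}]
We apply Theorem \ref{thm:crit} with $x=5$ and $k=-25,-24,\dots,-21$. The corresponding values of $d_m=k-25F_m$ are $D,D+1,\dots,D+4$, all of which are negative. Since $23751=13\cdot1827$ and $182700=100\cdot1827$, the integer $m$ is an odd multiple of $1827=7\cdot9\cdot29$, and $m\equiv51\pmod{100}$.

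We first check (ii). For $k\ne-25$ we have $5\nmid d_m$, so $v_5(d_m/x^2)=-2$. The Fibonacci sequence has period $100$ modulo $25$, and $F_{51}=20365011074\equiv-1\pmod{25}$. Hence $25\mid F_m+1$, and $v_5(d_m/x^2)\ge2$ for $k=-25$.

We next check (i). Here $\Lambda=\sqrt5\,(10\sqrt5+k)$. We have
\[
10\sqrt5-25=-5\sqrt5\,\ph^{-3},\qquad 10\sqrt5-22=4\ph^{-5},
\]
so (i) is automatic for $k=-25$ and $k=-22$. In the other three cases, $10\sqrt5+k$ equals $\lambda$ or $2\lambda$, where $\lambda$ has norm $\pm q$ for a prime $q$. The image of $\ph$ in $\Z[\ph]/(\lambda)=\F_q$ is given in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
k&\lambda&q&\sqrt5\bmod\lambda&\ph\bmod\lambda&\text{relation modulo }\lambda\\ \hline
-24&5\sqrt5-12&19&10&-2^2&\ph^{9}\equiv-1\\
-23&10\sqrt5-23&29&11&6&\ph^{7}\equiv-1\\
-21&10\sqrt5-21&59&8&-5^2&\ph^{29}\equiv-1
\end{array}
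\]
The first and third relations follow from Fermat's little theorem. For the second, $6^7\equiv6\cdot7^3=29\cdot71-1\pmod{29}$. As $m$ is an odd multiple of each of $9$, $7$ and $29$, we have $\lambda\mid\ph^m+1$ in all three cases, and (i) follows.

This proves the first assertion. The second follows from the observation above when $2\le n\le4$, and is already known when $n=1$.
\end{proof}

For Theorem \ref{thm:long}, quadratic reciprocity takes the place of the table.

\begin{lemma}\label{lem:nonres}
Let $x$ and $k$ be positive integers congruent to $1$ modulo $8$, and suppose that $q=4x^4-5k^2$ is positive and prime. Then
\[
\ph^{(q-1)/2}\equiv-1\pmod{2x^2+k\sqrt5}.
\]
\end{lemma}

\begin{proof}
The element $\Lambda=2x^2+k\sqrt5$ has norm $q$, so $\Z[\ph]/(\Lambda)=\F_q$. We have $q\equiv7\pmod8$. Also $q\nmid k$, since otherwise $q\mid x$ and $q^2\mid q$. Put $u=2x^2-k$. Then $u>0$ because $q>0$, and
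\[
u\equiv1\pmod4,\qquad q\equiv-4k^2\pmod u .
\]
In particular $q\nmid u$. By reciprocity for the Jacobi symbol,
\[
\Big(\frac kq\Big)=\Big(\frac qk\Big)=\Big(\frac{4x^4}k\Big)=1,
\qquad
\Big(\frac uq\Big)=\Big(\frac qu\Big)=\Big(\frac{-4k^2}u\Big)=1 .
\]
Modulo $\Lambda$ we have $\sqrt5\equiv-2x^2/k$, and hence $\ph\equiv-u/(2k)$. Since $q\equiv7\pmod8$, the number $2$ is a square modulo $q$ and $-1$ is not. Thus $\ph$ is a nonsquare in $\F_q$, and the lemma follows from Euler's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
The integer $W$ is a square divisible by $16\cdot25$, and every prime $r\le4n+5$ divides $W/2$. Let $e$ be the order of $\ph$ in $(\Z[\ph]/(W))^\times$. Each prime factor of $e$ divides $r(r^2-1)$ for some prime $r\le4n+5$, and so is itself at most $4n+5$.

By \eqref{eq:qi} we have $q_i\equiv-1\pmod W$, so $(q_i-1)/2\equiv-1\pmod{W/2}$. Hence $E=\prod_{i=0}^n(q_i-1)/2$ is prime to $2e$. There are therefore infinitely many positive integers $m$ with
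\[
m\equiv1\pmod{2e},\qquad m\equiv0\pmod E .
\]
For such $m$, the identity $\ph^m=F_m\ph+F_{m-1}$ shows that $F_m\equiv1\pmod W$. Thus
\[
D=\frac{1-x^2F_m}{W}
\]
is an integer. With $k_i=1+iW$, we have $k_i-x^2F_m=W(D+i)$. As $W$ is a square,
\[
\Q\big(\sqrt{k_i-x^2F_m}\big)=\Q(\sqrt{D+i}),\qquad0\le i\le n,
\]
and these fields are imaginary when $m$ is large.

We now apply Theorem \ref{thm:crit} to each pair $(x,k_i)$. Condition (ii) holds because $5\nmid x$ and $25\mid W$. Condition (i) holds by Lemma \ref{lem:nonres}, because $m$ is an odd multiple of $(q_i-1)/2$. So $5\mid h(D+i)$ for $0\le i\le n$, for all but finitely many of our $m$. This gives infinitely many values of $D$, and hence infinitely many tuples of fields.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
We may assume that $n\ge2$. With $W$ and $k_i$ as above, put
\[
g_i(t)=4(1+Wt)^4-5k_i^2,\qquad0\le i\le n .
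\]
Since $5\nmid k_i$, the polynomial $4X^4-5k_i^2$ satisfies Eisenstein's criterion at $5$, so each $g_i$ is irreducible over $\Q$. If a prime $r$ divides $W$, then every value of every $g_i$ is congruent to $-1$ modulo $r$. If $r\nmid W$, then $\prod_ig_i$ has degree $4n+4<r$ modulo $r$, and so does not vanish on all of $\F_r$. Hypothesis H therefore provides a positive integer $t$ for which all $g_i(t)$ are positive primes. Theorem \ref{thm:long} applies with $x=1+Wt$.
\end{proof}

\section{Numerical examples}\label{sec:ex}

The radicands in Theorem \ref{thm:five} have thousands of digits, and we have not computed their class numbers. However, Theorem \ref{thm:crit} can be compared with standard tables. Take $x=5$ and $k=-22$. As we saw in the proof of Theorem \ref{thm:five}, conditions (i) and (ii) then hold for every odd $m$. The first four values are as follows.
\[
\renewcommand{\arraystretch}{1.2}
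\begin{array}{c|cccc}
m&1&3&5&7\\ \hline
d_m&-47&-72&-147&-347\\
h(d_m)&5&1&1&5
\end{array}
\]
For $m=3$ and $m=5$ the fields are $\Q(\sqrt{-2})$ and $\Q(\sqrt{-3})$, so $\beta$ must be a fifth power in these two cases. The exceptional set in Theorem \ref{thm:crit} can therefore be nonempty. Because we rely on Faltings's theorem, our proof gives no effective bound for its largest element.

\begin{thebibliography}{CRT}

\bibitem[AK]{AK} M. Aoki and Y. Kishi, \emph{A family of pairs of imaginary cyclic fields of degree $(p-1)/2$ with both class numbers divisible by $p$}, arXiv:1809.07982.

\bibitem[CM]{CM} J. Chattopadhyay and S. Muthukrishnan, \emph{On the simultaneous $3$-divisibility of class numbers of triples of imaginary quadratic fields}, Acta Arith. \textbf{197} (2021), 105--110.

\bibitem[Co]{Co} H. Cohen, \emph{Advanced topics in computational number theory}, Graduate Texts in Mathematics 193, Springer, 2000.

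\bibitem[CRT]{CRT} H. Cohen, S. Rubinstein-Salzedo and F. Thorne, \emph{Identities for field extensions generalizing the Ohno--Nakagawa relations}, Compos. Math. \textbf{151} (2015), 2059--2075.

\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[H]{H} A. Hoque, \emph{On a conjecture of Iizuka}, arXiv:2106.00395.

\bibitem[I1]{I1} Y. Iizuka, \emph{On the class number divisibility of pairs of imaginary quadratic fields}, J. Number Theory \textbf{184} (2018), 122--127.

\bibitem[I2]{I2} Y. Iizuka, \emph{Infinite families of pairs of real quadratic fields whose class numbers are divisible by a given integer}, arXiv:2609.27434.

\bibitem[K]{K} Y. Kishi, \emph{A new family of imaginary quadratic fields whose class number is divisible by five}, J. Number Theory \textbf{128} (2008), 2450--2458.

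\bibitem[KP]{KP} S. Krishnamoorthy and S. K. Pasupulati, \emph{On the $p$-divisibility of class numbers of an infinite family of imaginary quadratic fields $\Q(\sqrt d)$ and $\Q(\sqrt{d+1})$}, arXiv:2005.12084.

\bibitem[Le]{Le} H.-W. Leopoldt, \emph{Zur Struktur der $l$-Klassengruppe galoisscher Zahlk\"orper}, J. Reine Angew. Math. \textbf{199} (1958), 165--174.

\bibitem[OS]{OS} Y. Ouyang and Q. Song, \emph{Divisibility of class numbers of quadratic fields and a conjecture of Iizuka}, arXiv:2406.05975.

\bibitem[SS]{SS} A. Schinzel and W. Sierpi\'nski, \emph{Sur certaines hypoth\`eses concernant les nombres premiers}, Acta Arith. \textbf{4} (1958), 185--208.

\bibitem[Sch]{Sch} A. Scholz, \emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander}, J. Reine Angew. Math. \textbf{166} (1932), 201--203.

\bibitem[Si]{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Graduate Texts in Mathematics 106, Springer, 2009.

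\bibitem[XC]{XC} J.-F. Xie and K. F. Chao, \emph{On the divisibility of class numbers of imaginary quadratic fields $(\Q(\sqrt D),\Q(\sqrt{D+m}))$}, Ramanujan J. \textbf{53} (2020), 517--528.

\end{thebibliography}

\end{document}
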